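\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\bK}{\overline{K}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Stable irrationality of linear sections]{The Cayley Plane, the Freudenthal Variety, and Stable Irrationality of Their Linear Sections}
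\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be the Cayley plane $E_6/P_1$, the spinor variety $D_6/P_6$, or the Freudenthal variety $E_7/P_7$. We consider the Fano manifolds of index one given by linear sections of $\Sigma$. Their dimensions are five, six and ten, respectively. We prove that a very general such section is not stably rational, and not even retract rational.
\end{abstract}
\maketitle

\section{Introduction}

Linear sections of rational homogeneous varieties are a basic source of Fano manifolds of Picard number one, and their rationality is a classical problem. The answer is not uniform even for sections of index one, which have the largest codimension among the Fano sections. The threefold sections of the spinor tenfold $D_5/P_5$ and of $\mathrm{LG}(3,6)$ are rational. Those of $\mathrm{G}(2,6)$ are birational to cubic threefolds (see \cite{IP}), so the very general one is not stably rational by \cite{EGS}. General sections of index one of $\mathrm{G}(2,2k+1)$ are again rational \cite{BCV}. For recent results on fourfolds in Grassmannians, see \cite{Fa,LF}.

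In this paper we settle the problem for very general sections of index one of the two exceptional Hermitian symmetric spaces, and of the first spinor variety beyond the tenfold. These varieties $\Sigma$, in their minimal embeddings, and their sections $X$ are as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
\Sigma & \dim\Sigma & \text{index of }\Sigma & \mathrm{codim}_\Sigma X & \dim X\\ \hline
E_6/P_1\subset\mP^{26} & 16 & 12 & 11 & 5\\
D_6/P_6\subset\mP^{31} & 15 & 10 & 9 & 6\\
E_7/P_7\subset\mP^{55} & 27 & 18 & 17 & 10
\end{array}
\end{equation}
We show that in each case a very general $X$ is not universally $\CH_0$-trivial, and hence is neither stably rational nor retract rational (\textbf{Theorem \ref{thm:main}}). As far as we know, even the irrationality of these manifolds was open.

Our argument takes place in the big cell of $\Sigma$. This is an affine space, on which the hyperplane sections include all affine linear functions and a restricted supply of quadratic forms. For every $m\geq0$, we construct an open subset $Z_m$ of an intersection of $m+3$ affine quadrics in $\mA^{2m+7}$ which carries a non-trivial zero-cycle after a field extension. The leading forms of these quadrics are
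\begin{equation}\label{eq:forms}
s^2+ce,\quad u^2+be,\quad ad-bc,\quad z_1w_1,\ \dots,\ z_mw_m.
\end{equation}
The main point is that, for $m=\dim X-4$, this system is a limit of restrictions of the available quadratic forms to moving linear subspaces of the big cell. The zero-cycle then obstructs the stable rationality of $X$. No information on the closures or the singularities of the degenerate sections is required.

The method builds on several earlier works. Specialization of zero-cycles as an obstruction to stable rationality is due to Voisin \cite{Vo} and Colliot-Th\'el\`ene--Pirutka \cite{CP}. Replacing a resolution by the vanishing of a cohomology class along the boundary is due to Schreieder \cite{Sch}. The fourfold $Z_0$ is an open subset of the quadric bundle of Hassett--Pirutka--Tschinkel \cite{HPT1}, and its presentation by three quadrics is that of \cite{HPT2} up to a change of coordinates. Raising the dimension by degenerating to two rational components goes back to \cite{NO,PS}. Proposition \ref{prop:raise} is a form of the double cone construction of Lange--Schreieder \cite{LS}, which was developed for affine complete intersections by Lange--Zhang \cite{LZ}. We give direct proofs of the versions we need. What is new here is the realization of \eqref{eq:forms} in the three homogeneous varieties, and the resulting theorem.

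The paper is organized as follows. Section 2 collects facts on zero-cycles and describes the big cells. In Section 3 we study $Z_0$ and its Brauer class, and in Section 4 we construct $Z_m$. Section 5 gives the moving linear subspaces. We prove the main theorem in Section 6, and comment on higher indices in Section 7.

\medskip
\noindent\textbf{Notation:} All fields have characteristic zero.
\begin{list}{}{\setlength{\leftmargin}{10pt}}
\item $\Ch_0(U):=\CH_0(U)/2$, for a scheme $U$ of finite type over a field.
\item $\delta_U$: the $k(U)$-point of an integral $k$-variety $U$ given by its generic point.
\item $K:=\mC((t))$, and $\bK:=\bigcup_r\mC((t^{1/r}))$ is its algebraic closure.
\item $(x,y)$: the quaternion algebra with $\mathbf{i}^2=x$, $\mathbf{j}^2=y$, or its Brauer class.
\end{list}

\section{Preliminaries}

\subsection{Basic results on zero-cycles}
We use the following standard results.

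\begin{thm}\label{thm:basic}
\begin{enumerate}
\item[(1)] {\rm(Specialization, \cite[\S20.3]{Fu})} Let $\sU$ be of finite type over a discrete valuation ring with fraction field $M$ and residue field $L$. There is a homomorphism $\CH_0(\sU_M)\to\CH_0(\sU_L)$ which sends the generic point of any section to its closed point.
\item[(2)] {\rm(Reciprocity, \cite[Prop.~2.2]{Ro})} Let $\Gamma$ be a regular projective integral curve over a field $L$, and $\beta\in H^3(L(\Gamma),\mZ/2)$. Then $\sum_{P}\Cor_{L(P)/L}\partial_P\beta=0$, where $P$ runs over the closed points and $\partial_P$ is the residue.
\item[(3)] {\rm(Tame symbols, \cite{Ka})} Let $S$ be the spectrum of a two-dimensional excellent normal local ring, and let $g,h$ be non-zero rational functions on $S$. For a prime divisor $C$, set
\[
\partial_C\{g,h\}=(-1)^{\ord_C g\cdot\ord_C h}\,\bigl(g^{\ord_C h}/h^{\ord_C g}\bigr)\big|_C .
\]
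Then $\sum_C\divi_C\partial_C\{g,h\}=0$.
\item[(4)] {\rm(\cite[Lemme 1.5]{CP})} A smooth projective retract rational complex variety $X$ is universally $\CH_0$-trivial, i.e., $\deg\colon\CH_0(X_L)\to\mZ$ is an isomorphism for every field $L\supset\mC$. This applies in particular if $X$ is stably rational.
\end{enumerate}
\end{thm}

\begin{defn}
A scheme $U$ of finite type over a field $k$ is called \emph{null} if $\Ch_0(U_L)=0$ for every field extension $L/k$.
\end{defn}

Every closed point is the push-forward of a rational point over its residue field. Hence $U$ is null if and only if, for every $L/k$, every point of $U(L)$ has class zero in $\Ch_0(U_L)$. Nullity passes to open subschemes and is preserved by extension of the base field.

\begin{lem}\label{lem:affine}
If a smooth projective complex variety $X$ is universally $\CH_0$-trivial, then every open subset $U\subsetneq X$ is null.
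\end{lem}
\begin{proof}
The restriction $\CH_0(X_L)\to\CH_0(U_L)$ is surjective, and its source is generated by a complex point of $X\setminus U$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $U$ be smooth and geometrically integral over $k$. If $U_{\bar k}$ is null, then $U_{k'}$ is null for some finite extension $k'/k$.
\end{lem}
\begin{proof}
The class of $\delta_U$ in $\Ch_0$ vanishes over $\bar k(U)$, hence over $k'(U)$ for some finite $k'/k$. Let $L\supset k'$ and $P\in U(L)$. Then $\delta_U$ vanishes over $L(U)$. A regular system of parameters of $U_L$ at $P$ defines a chain of discrete valuation rings leading from the field $L(U)$ to the field $L$. We apply Theorem \ref{thm:basic} (1) successively to the constant family $U$ over these rings. This takes $\delta_U$ to $P$, so $P$ has class zero in $\Ch_0(U_L)$.
\end{proof}

\begin{lem}\label{lem:arc}
Let $\sU$ be smooth and of finite type over $\mC[[t]]$. If $\sU_{\bK}$ is null, then so is the closed fiber.
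\end{lem}
\begin{proof}
An $L$-point of the closed fiber lifts to a section over $L[[t]]$ by smoothness. The class of its generic point vanishes over $\bigcup_rL((t^{1/r}))$, since this field contains $\bK$. Hence it vanishes over some $L((t^{1/r}))$. Now apply Theorem \ref{thm:basic} (1) over $L[[t^{1/r}]]$.
\end{proof}

The fields $\mC$ and $\bK$ are algebraically closed and have the same uncountable cardinality, so they are isomorphic. We call a point of $\mC^n$ or $\bK^n$ \emph{generic} if its coordinates are algebraically independent over $\mQ$. Any generic point can be taken to any other by an isomorphism of fields. The non-generic points of $\mC^n$ form a countable union of proper closed subvarieties.

\begin{lem}\label{lem:generic}
Let $\sU\to\mA^n_\mQ$ be a morphism of finite type. Suppose that the fiber over some $p\in\mC^n$ has an open subset which is not null, and along which the morphism is smooth. Then no fiber over a generic point of $\mC^n$ is null.
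\end{lem}
\begin{proof}
Choose $g\in\mC[[t]]^n$ with coordinates algebraically independent over $\mC(t)$, and pull back the smooth locus of the morphism by the arc $p+tg$. The closed fiber is not null. By Lemma \ref{lem:arc}, the fiber of $\sU$ over the generic point $p+tg\in\bK^n$ has an open subset which is not null. Hence this fiber is not null, and we conclude by an isomorphism $\bK\simeq\mC$.
\end{proof}

\subsection{The big cells}\label{sub:cells}
Each $\Sigma$ in \eqref{eq:table} contains an affine space $\mA^N$, $N=\dim\Sigma$, as the complement of a hyperplane section. We denote by $H_\Sigma$ the space of polynomials on $\mA^N$ obtained by restricting the linear forms of the ambient projective space. We recall the classical coordinates (see \cite{IM,LM}).

Let $p=(p_{ij})$ be a skew-symmetric $6\times6$ matrix, and set
\[
\Pf_{ijkl}=p_{ij}p_{kl}-p_{ik}p_{jl}+p_{il}p_{jk}\qquad(i<j<k<l).
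\]
The big cell of $D_6/P_6$ is the space $\mA^{15}$ of such matrices. The space $H_\Sigma$ is spanned by $1$, the $p_{ij}$, the $\Pf_{ijkl}$ and $\Pf(p)$.

With further coordinates $\xi_1,\dots,\xi_6,\eta_1,\dots,\eta_6$, Cartan's $E_6$-invariant cubic is
\[
\Phi=\Pf(p)+\sum_{i<j}p_{ij}\mu_{ij},\qquad \mu_{ij}:=\xi_i\eta_j-\xi_j\eta_i.
\]
The big cell of $E_7/P_7$ is the space $\mA^{27}$ with coordinates $(p,\xi,\eta)$. The space $H_\Sigma$ is spanned by $1$, the coordinates, the partial derivatives of $\Phi$, and $\Phi$. In particular, it contains
\begin{equation}\label{eq:Phi}
\Phi_{ij}:=\partial\Phi/\partial p_{ij}=\pm\Pf_{\{1,\dots,6\}\setminus\{i,j\}}+\mu_{ij}.
\end{equation}

The Cayley plane $E_6/P_1\subset\mP^{26}$ is defined by the partial derivatives of $\Phi$. Its big cell is the chart $p_{56}=1$, and the sixteen coordinates on it are the entries of
\[
\boldsymbol{\xi}=(\xi_i),\quad\boldsymbol{\eta}=(\eta_i),\quad \mathbf{p}=(p_{i5}),\quad\mathbf{p}'=(p_{i6})\qquad(1\leq i\leq4).
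\]
Indeed, the equations $\Phi_{ij}=0$ $(i<j\leq4)$ express the six $p_{kl}$ $(k<l\leq4)$ as quadratic forms in these entries. The derivatives with respect to $\eta_5,\eta_6,\xi_5,\xi_6$ give
\begin{equation}\label{eq:dot}
\xi_6=\boldsymbol{\xi}\cdot\mathbf{p},\quad \xi_5=-\boldsymbol{\xi}\cdot\mathbf{p}',\quad
\eta_6=\boldsymbol{\eta}\cdot\mathbf{p},\quad \eta_5=-\boldsymbol{\eta}\cdot\mathbf{p}'.
\end{equation}
Thus these four scalar products belong to $H_\Sigma$.

In all three cases, $H_\Sigma$ is defined over $\mQ$ and contains every polynomial of degree at most one.

\section{A quadric bundle $Z_0$ and its Brauer class}

We set $Y_0:=\{(x,y,s,u,e)\in\mA^5\mid xye\neq0\}$ and
\begin{equation}\label{eq:f0}
\begin{aligned}
F&:=x^2+y^2+1+2xy+2x-2y=(x-y+1)^2+4xy,\\
f_0&:=xs^2+yu^2+xye^2-F.
\end{aligned}
\end{equation}
The complex fourfold $Z_0:=\{f_0=0\}\subset Y_0$ is integral. It is smooth since $\partial f_0/\partial e=2xye$. The algebra $\alpha:=(x,y)$ is an Azumaya algebra on $Z_0$.

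\begin{lem}\label{lem:nonzero}
The class $\alpha$ is non-zero in $\Br\mC(Z_0)$.
\end{lem}
\begin{proof}
The class is non-zero over $k=\mC(x,y)$, since its residue along $x=0$ is $y$. The field $\mC(Z_0)$ is the function field of the quadric surface $Q=\langle x,y,xy,-F\rangle$ over $k$. Since $F$ defines a smooth conic, the discriminant of $Q$ is not a square, and the Galois group $G$ of $k$ exchanges the two rulings. Hence $(\Pic Q_{\bar k})^G$ is generated by the hyperplane class. The exact sequence $\Pic Q\to(\Pic Q_{\bar k})^G\to\Br k\to\Br Q$ shows that $\Br k\to\Br Q\subset\Br k(Q)$ is injective.
\end{proof}

The next lemma says that $\alpha$ vanishes along the entire boundary of $Z_0$.

\begin{lem}\label{lem:boundary}
Let $R\supset\mC$ be a complete discrete valuation ring with fraction field $M$ and valuation $v$. If $\alpha$ is non-split at a point of $Z_0(M)$, then this point belongs to $Z_0(R)$.
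\end{lem}
\begin{proof}
We denote the point by $(x,y,s,u,e)$. The non-zero pure quaternion $s\mathbf{i}+u\mathbf{j}+\sqrt{-1}\,e\,\mathbf{ij}$ has square $F$. Since $(x,y)$ is a division algebra, $F$ is not a square in $M$. Moreover, none of $-x/y$, $-x$, $y$ is a square.

Set $\nu=\min\{v(x),v(y),v(1)\}$. If this minimum is attained only once, then $F$ is a square by Hensel's lemma, a contradiction. Suppose that it is attained exactly twice. Then, modulo terms of valuation greater than $2\nu$, the element $F$ is the square of the corresponding binomial $x+y$, $x+1$ or $y-1$. If this binomial has valuation $\nu$, then $F$ is a square. Otherwise $-x/y$, $-x$ or $y$, respectively, is congruent to $1$ and hence is a square. Both cases are excluded. Therefore $v(x)=v(y)=0$.

By Hensel's lemma, the algebra $(\bar x,\bar y)$ over the residue field is non-split. So the form $\langle\bar x,\bar y,\bar x\bar y\rangle$ is anisotropic, and
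\[
2\min\{v(s),v(u),v(e)\}=v(F)\geq0.
\]
If $v(e)>0$, then \eqref{eq:f0} reduces to
\[
(\bar x-\bar y+1)^2-\bar x\bar s^2-\bar y\bar u^2+4\bar x\bar y=0.
\]
This is a non-trivial zero of the norm form of $(\bar x,\bar y)$, a contradiction. Hence $v(e)=0$, and the point lies in $Z_0(R)$.
\end{proof}

\begin{prop}\label{prop:Z0}
$Z_0$ is not null.
\end{prop}
\begin{proof}
For a field $L\supset\mC$, define a homomorphism $\lambda$ from the zero-cycles on $Z_{0,L}$ to $H^2(L,\mZ/2)$ by $\lambda(P)=\Cor_{L(P)/L}\alpha(P)$.

Let $h$ be a non-zero rational function on an integral closed curve in $Z_{0,L}$, and let $\Gamma$ be the regular projective model of this curve. Consider $\beta=(h)\cup\alpha$. At a point $P$ of $\Gamma$ lying over $Z_{0,L}$, we have $\partial_P\beta=\ord_P(h)\,\alpha(P)$. At any other point, $\alpha$ splits over the completion by Lemma \ref{lem:boundary}, so $\partial_P\beta=0$. Theorem \ref{thm:basic} (2) now gives $\lambda(\divi h)=0$.

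Thus $\lambda$ factors through $\Ch_0(Z_{0,L})$. For $L=\mC(Z_0)$, we have $\lambda(\delta_{Z_0})=\alpha\neq0$ by Lemma \ref{lem:nonzero}.
\end{proof}

\section{The varieties $Z_m$}

\subsection{Raising the dimension}

\begin{prop}\label{prop:raise}
Let $Y$ be an open subset of $\mA^n_\mC$ with $n\geq2$, and let $f$ be a non-constant regular function on $Y$. Suppose that the scheme $Z=\{f=0\}$ is smooth and not null. Then
\[
Z':=\{z(z-f)=t\}\subset(Y\times\mA^1)_K
\]
is smooth, and $Z'_{\bK}$ is not null.
\end{prop}

\begin{proof}
$Z'$ is smooth by generic smoothness for the function $z(z-f)$. It is a double cover of $Y_K$ with discriminant $f^2+4t$. This discriminant has simple zeros along the non-empty divisors $f=\pm2\sqrt{-t}$, so $Z'$ is geometrically integral.

Assume that $Z'_{\bK}$ is null. By Lemma \ref{lem:finite}, $Z'$ becomes null over $\mC((\pi))$, where $t=\pi^r$ for some $r$. We may take $r$ to be even. Fix a field $L\supset\mC$, and set $R=L[[\pi]]$, $M=L((\pi))$ and $w=z-f$. We consider the finite morphism
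\[
\rho\colon\sZ:=\{zw=\pi^r\}\subset(Y\times\mA^1)_R\longrightarrow Y_R .
\]
The generic fiber of $\sZ$ is $Z'_M$. Its closed fiber is the union of $\{z=0\}$ and $\{w=0\}$. Each of these maps isomorphically onto $Y_L$, and they meet along $Z_L$. We will construct a homomorphism $\Ch_0(Z'_M)\to\Ch_0(Z_L)$ whose image contains all the $L$-points.

\smallskip
\noindent\textbf{Step 1 (a map on cycles).}
For a closed point $P$ of $Z'_M$, let $\overline P$ be its closure in $\sZ$, and set
\[
\psi(P):=\rho_*\divi_{\overline P}(z)\pmod 2 .
\]
This is a zero-cycle on $Y_L$ with coefficients in $\mZ/2$; it is zero if $\overline P$ misses the closed fiber. At a point of the closed fiber outside $Z_L$, one of $z$, $w$ is a unit. The order of $z$ on $\overline P$ at such a point is then $0$ or $r\cdot\ord(\pi)$, and so is even. Hence $\psi(P)$ is supported on $Z_L$.

\smallskip
\noindent\textbf{Step 2 (rational equivalence).}
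Let $h$ be a non-zero rational function on an integral closed curve in $Z'_M$. Let $S$ be the normalization of the closure of this curve in $\sZ$. We also write $\rho$ for the finite morphism $S\to Y_R$. Applying Theorem \ref{thm:basic} (3) at the closed points of the closed fiber of $S$, we obtain an equality of zero-cycles on $Y_L$:
\begin{equation}\label{eq:tame}
\sum_{C}\rho_*\divi_C\partial_C\{z,h\}=0,
\end{equation}
where $C$ runs over the prime divisors of $S$. These are of three kinds.

(a) $C$ is not contained in the closed fiber. Since $z$ is a unit on the generic fiber, $\partial_C\{z,h\}=z^{\ord_Ch}|_C$. These terms sum to $\psi(\divi h)$ modulo $2$.

(b) $\rho(C)\subset Z_L$. The corresponding term is rationally equivalent to zero on $Z_L$.

(c) $\rho(C)\subset Y_L$ but $\rho(C)\not\subset Z_L$. If $w|_C=0$, then $z|_C=f|_C\neq0$, and $\partial_C\{z,h\}=f^{\ord_Ch}|_C$. If $z|_C=0$, then $w|_C=-f|_C\neq0$. Since $zw$ is a square, we then have
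\[
\partial_C\{z,h\}\equiv\partial_C\{w,h\}=(-f)^{\ord_Ch}|_C\quad\text{modulo squares.}
\]
Hence the terms of kind (c) sum, modulo $2$, to the intersection of the Cartier divisor $Z_L$ with the one-cycle $\gamma=\sum\ord_C(h)\,\rho_*[C]$, where $C$ runs over the divisors of this kind. Since $Y$ is open in $\mA^n$ with $n\geq2$, we have $\CH_1(Y_L)=0$. Therefore $Z_L\cdot\gamma=0$ in $\CH_0(Z_L)$.

Now \eqref{eq:tame} shows that $\psi(\divi h)=0$ in $\Ch_0(Z_L)$. Thus $\psi$ induces a homomorphism $\Ch_0(Z'_M)\to\Ch_0(Z_L)$.

\smallskip
\noindent\textbf{Step 3 (lifting points).}
Let $P_0\in Z(L)$. Since $df\neq0$ at $P_0$, there is a lift $P_1\in Y(R)$ of $P_0$ with $f(P_1)=\pi-\pi^{r-1}$. Together with $z=\pi$, it defines a section of $\sZ$ on which $w=\pi^{r-1}$. The generic point $P$ of this section satisfies $\psi(P)=P_0$. Since $\Ch_0(Z'_M)=0$, the class of $P_0$ in $\Ch_0(Z_L)$ is zero. As $L$ and $P_0$ are arbitrary, $Z$ is null, a contradiction.
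\end{proof}

\subsection{Presentation by quadrics}
For $\tau=(\tau_1,\dots,\tau_m)\in\mC^m$, we set $Y_m:=Y_0\times\mA^m$, with new coordinates $z_1,\dots,z_m$, and
\[
f_i:=z_i(z_i-f_{i-1})-\tau_i\quad(1\leq i\leq m),\qquad Z_m(\tau):=\{f_m=0\}\subset Y_m.
\]

\begin{prop}\label{prop:Zm}
For every $m\geq0$, there is $\tau\in\mC^m$ such that $Z_m(\tau)$ is smooth of dimension $m+4$ and is not null.
\end{prop}
\begin{proof}
The case $m=0$ is Proposition \ref{prop:Z0}. If $\tau\in\mC^{m-1}$ has the stated property, then so does $(\tau,t)\in\bK^m$ over $\bK$, by Proposition \ref{prop:raise}. The equations have rational coefficients apart from the parameters. Hence an isomorphism $\bK\simeq\mC$ gives the required point of $\mC^m$.
\end{proof}

We fix such a $\tau$ and write $Z_m=Z_m(\tau)$. On $\mA^{2m+7}$ with coordinates $a,b,c,d,e,s,u$ and $z_i,w_i$ $(1\leq i\leq m)$, consider the $m+3$ equations
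\begin{equation}\label{eq:system}
\begin{aligned}
s^2+ce&=a+d+2,\\
u^2+be&=a+d-2,\\
ad-bc&=1+z_1-w_1,\\
z_iw_i&=\tau_i+z_{i+1}-w_{i+1}\qquad(1\leq i\leq m),
\end{aligned}
\end{equation}
where $z_{m+1}=w_{m+1}=0$. We write them as $q_j=\ell_j$ $(1\leq j\leq m+3)$. The $q_j$ are the forms \eqref{eq:forms}, and the $\ell_j$ have degree at most one.

\begin{lem}\label{lem:system}
$Z_m$ is isomorphic to the open subscheme $ce(ae-c)\neq0$ of the scheme \eqref{eq:system}. The differentials of the $q_j-\ell_j$ are linearly independent along it.
\end{lem}
\begin{proof}
Put $y=c/e$ and $x=a-y$, so that the open condition becomes $xye\neq0$. The first two equations are solved by
\[
a=x+y,\quad c=ye,\quad d=s^2+ye^2-a-2,\quad b=(a+d-2-u^2)/e.
\]
Then we have
\[
ad-bc-1=xd-y(a-2-u^2)-1=f_0.
\]
The remaining equations successively give $w_i=z_i-f_{i-1}$ for $1\leq i\leq m$, and finally $f_m=0$. This proves the first assertion. The second follows since $Z_m$ is smooth of codimension $m+3$ in $\mA^{2m+7}$.
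\end{proof}

\section{Moving linear subspaces of the big cells}

We set $m=1,2,6$ for $\Sigma=E_6/P_1$, $D_6/P_6$, $E_7/P_7$, respectively. Thus $m+4=\dim X$ in \eqref{eq:table}.

\begin{prop}\label{prop:embed}
There are an injective linear map $\varphi\colon\mA^{2m+7}_K\to\mA^N_K$ and elements $Q_1,\dots,Q_{m+3}\in H_\Sigma\otimes K$ such that each $Q_j\circ\varphi$ has coefficients in $\mC[[t]]$ and
\[
Q_j\circ\varphi\equiv q_j\pmod t .
\]
\end{prop}

We prove this in the following three subsections. In each case $\varphi$ is injective, because every coordinate of $\mA^{2m+7}$ occurs, up to a non-zero scalar, as a coordinate of $\varphi$.

\subsection{The Cayley plane}
We define $\varphi\colon\mA^9\to\mA^{16}$ by
\[
\begin{aligned}
\boldsymbol{\xi}&=(a,\ c,\ s,\ 0), & \mathbf{p}&=(d,\ -b,\ tu,\ 0),\\
\boldsymbol{\eta}&=(0,\ -e,\ t^{-1}u,\ t^{-2}z_1),\qquad & \mathbf{p}'&=(0,\ e,\ s,\ w_1).
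\end{aligned}
\]
The scalar products in \eqref{eq:dot} give the required four forms:
\[
\begin{aligned}
\boldsymbol{\xi}\cdot\mathbf{p}'&=s^2+ce, & \boldsymbol{\eta}\cdot\mathbf{p}&=u^2+be,\\
\boldsymbol{\xi}\cdot\mathbf{p}&=ad-bc+tsu,\qquad & t^2\,\boldsymbol{\eta}\cdot\mathbf{p}'&=z_1w_1+tsu-t^2e^2.
\end{aligned}
\]

\subsection{The spinor variety}
We define $\varphi\colon\mA^{11}\to\mA^{15}$ by the skew-symmetric matrix with upper triangular part
\begin{equation}\label{eq:matrix}
p=\begin{pmatrix}
0& b& a& tz_1& t^{-2}w_2& u\\
 & 0& tz_2& d& u& 0\\
 &  & 0& c& s& t^{-2}w_1\\
 &  &  & 0& 0& -s\\
 &  &  &  & 0& e\\
 &  &  &  &  & 0
\end{pmatrix}.
\end{equation}
The required five forms are
\begin{equation}\label{eq:five}
\begin{aligned}
\Pf_{3456}&=s^2+ce,\\
\Pf_{1256}&=u^2+be,\\
-\Pf_{1234}&=ad-bc-t^2z_1z_2,\\
-t\Pf_{1346}&=z_1w_1+t(as-cu),\\
t\Pf_{1235}&=z_2w_2+t(bs-au).
\end{aligned}
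\end{equation}

\subsection{The Freudenthal variety}
We define $\varphi\colon\mA^{19}\to\mA^{27}$ by \eqref{eq:matrix} and
\[
\begin{aligned}
(\xi_1,\dots,\xi_6)&=(t^{6}z_3,\ t^{24}z_6,\ t^{12}z_4,\ 0,\ 0,\ t^{18}z_5),\\
(\eta_1,\dots,\eta_6)&=(t^{-23}w_5,\ 0,\ t^{-29}w_6,\ t^{-11}w_3,\ t^{-17}w_4,\ 0).
\end{aligned}
\]
By \eqref{eq:Phi}, the five Pfaffians in \eqref{eq:five} occur in $\Phi_{12},\Phi_{34},\Phi_{56},\Phi_{25},\Phi_{46}$, respectively. The additional terms are
\[
\begin{gathered}
\mu_{12}=-tz_6w_5,\qquad\mu_{34}=tz_4w_3,\qquad\mu_{56}=-tz_5w_4,\\
\mu_{25}=t^7z_6w_4,\qquad\mu_{46}=-t^7z_5w_3 .
\end{gathered}
\]
All of them vanish modulo $t$. Hence, up to signs, the forms $\Phi_{12}$, $\Phi_{34}$, $\Phi_{56}$, $t\Phi_{25}$, $t\Phi_{46}$ reduce to $q_1,\dots,q_5$. Next, we have
\[
\mu_{14}=t^{-5}z_3w_3,\quad\mu_{35}=t^{-5}z_4w_4,\quad\mu_{16}=-t^{-5}z_5w_5,\quad\mu_{23}=t^{-5}z_6w_6 .
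\]
Every $4\times4$ Pfaffian of \eqref{eq:matrix} has a pole of order at most four in $t$. Therefore $t^5\Phi_{14}$, $t^5\Phi_{35}$, $-t^5\Phi_{16}$, $t^5\Phi_{23}$ reduce to $z_3w_3,\dots,z_6w_6$. This completes the proof of Proposition \ref{prop:embed}. \hfill$\square$

\section{Stable irrationality}

We now prove our main result.

\begin{thm}\label{thm:main}
Let $X$ be a very general complex linear section of one of the following types:
\begin{enumerate}
\item[(1)] of codimension $11$ in the Cayley plane $E_6/P_1$;
\item[(2)] of codimension $9$ in the spinor variety $D_6/P_6$;
\item[(3)] of codimension $17$ in the Freudenthal variety $E_7/P_7$.
\end{enumerate}
Then $X$ is not universally $\CH_0$-trivial. In particular, $X$ is neither stably rational nor retract rational. This holds whenever the coefficients of the linear equations, in the coordinates of Subsection \ref{sub:cells}, are algebraically independent over $\mQ$.
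\end{thm}

\begin{proof}
In each case the codimension of $X$ in $\Sigma$ is $k:=N-m-4$.

\smallskip
\noindent\textbf{Step 1 (from $Z_m$ to a deformation).}
Take $\varphi$ and $Q_j$ as in Proposition \ref{prop:embed}, and consider the subscheme of $\mA^{2m+7}_{\mC[[t]]}$ defined by
\[
Q_j\circ\varphi-\ell_j=0\qquad(1\leq j\leq m+3).
\]
Let $\sW$ be its open subset on which the relative differentials of these equations are linearly independent. Then $\sW$ is smooth over $\mC[[t]]$. By Lemma \ref{lem:system}, its closed fiber contains $Z_m$ as an open subset, and hence is not null. By Lemma \ref{lem:arc}, $\sW_{\bK}$ is not null.

\smallskip
\noindent\textbf{Step 2 (from the deformation to a linear section).}
The image of $\varphi$ is defined by $N-2m-7$ independent linear forms on $\mA^N_K$. Choose polynomials $\tilde\ell_j$ of degree at most one on $\mA^N_K$ with $\tilde\ell_j\circ\varphi=\ell_j$. The linear forms and the $Q_j-\tilde\ell_j$ together give
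\[
(N-2m-7)+(m+3)=k
\]
elements of $H_\Sigma\otimes K$. Their common zero scheme contains $\varphi(\sW_K)$ as an open subset, and their differentials are independent along it.

Applying an isomorphism $\bK\simeq\mC$, we obtain $k$ complex elements of $H_\Sigma$ with the following property. Their common zero scheme has an open subset which is not null, and along which their differentials are independent.

\smallskip
\noindent\textbf{Step 3 (from this section to a very general one).}
Consider the universal family
\[
\sU=\{(v,h_1,\dots,h_k)\in\mA^N\times H_\Sigma^{\oplus k}\mid h_1(v)=\dots=h_k(v)=0\}\longrightarrow H_\Sigma^{\oplus k},
\]
which is defined over $\mQ$. It is smooth along the open subset found in Step 2. By Lemma \ref{lem:generic}, its fiber over any generic complex point is not null. This fiber is $X\cap\mA^N$, where $X$ is the corresponding linear section of $\Sigma$. By Bertini's theorem, $X$ is smooth and connected. Since $X\cap\mA^N$ is affine, it is not equal to $X$. Lemma \ref{lem:affine} shows that $X$ is not universally $\CH_0$-trivial. The remaining assertions follow from Theorem \ref{thm:basic} (4).
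\end{proof}

\section{Further remarks}

\subsection{The variety $F_4/P_4$}
A general hyperplane section of the Cayley plane is the homogeneous variety $F_4/P_4\subset\mP^{25}$, which has index $11$ (see \cite{LM}). Hence Theorem \ref{thm:main} (1) also shows that a very general linear section of index one of $F_4/P_4$ is not stably rational.

\subsection{Sections of higher index}
Our theorem does not decide the rationality of sections of index at least two. The quadratic forms in $H_\Sigma$ vanish on the cone over $D_5/P_5$, $\mathrm{G}(2,6)$ or $E_6/P_1$, respectively. These cones have codimensions $5$, $6$ and $10$ in the big cells. Since the forms \eqref{eq:forms} are a regular sequence, at most this many of them can be limits of restrictions of quadratic forms in $H_\Sigma$. We have used $4$, $5$ and $9$ forms. Thus a construction as in Section 5 could reach index two at best, and we do not know whether it does.

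\end{document}
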